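\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Vertex-distinguishing arc colorings by one alternating path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the arcs of a digraph $D$ are to be colored so that arcs sharing a tail or sharing a head get different colors, no two vertices have the same set of outgoing colors, and no two have the same set of incoming colors. Counting the sets available to the vertices of each degree gives a lower bound $k(D)$ on the number of colors. Li, Bai, He, and Sun conjectured that $k(D)$ colors suffice whenever such a coloring exists, and Gao, Qin, and Shan recently proved this. We give a short proof that relies on no other theorem. Distinct sets of colors are assigned to the vertices in advance, and the arcs are then colored one at a time, each after at most one exchange along an alternating path.
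\end{abstract}

\section{Introduction}

Graphs and digraphs are finite, and we write $[k]=\{1,\dots,k\}$. An \emph{edge-$k$-coloring} $\varphi$ of a graph $G$ gives each edge a color in $[k]$ so that adjacent edges get different colors. The colors on the edges at a vertex $v$ form its \emph{color-set} $\varphi(v)$. Let $\chi'_{vd}(G)$ be the least $k$ for which $G$ has an edge-$k$-coloring with pairwise distinct color-sets. A vertex of degree $d$ has only $\binom{k}{d}$ possible color-sets. Thus $\chi'_{vd}(G)\ge k(G)$, where $k(G)$ is the least $k$ such that, for every $d$, at most $\binom{k}{d}$ vertices have degree $d$. This bound is believed to be off by at most one.

\begin{conjecture}[Burris and Schelp~\cite{BS}]\label{conj:graph}
If a simple graph $G$ has no isolated edge and at most one isolated vertex, then $\chi'_{vd}(G)\le k(G)+1$.
\end{conjecture}

The directed version of the problem is due to Li, Bai, He, and Sun~\cite{LBHS}. An \emph{arc-$k$-coloring} of a digraph $D$ gives each arc a color in $[k]$ so that arcs sharing a tail or sharing a head get different colors. Write $\varphi^+(v)$ and $\varphi^-(v)$ for the sets of colors that such a coloring $\varphi$ puts on the arcs leaving and entering $v$, respectively. If both $v\mapsto\varphi^+(v)$ and $v\mapsto\varphi^-(v)$ are injective, then $\varphi$ is \emph{vertex-distinguishing}. The least $k$ for which such a coloring exists is the \emph{vertex-distinguishing chromatic index} $\chi'_{vd}(D)$.

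Two sources or two sinks can never be distinguished, so we consider \emph{vdac-digraphs}, those with at most one source and at most one sink. If $D$ has $n_d^+$ vertices of outdegree $d$ and $n_d^-$ vertices of indegree $d$, the counting bound becomes
\[
k(D)=\min\left\{k\in\mathbb N\colon n_d^+\le\binom{k}{d}\text{ and }n_d^-\le\binom{k}{d}\text{ for all }d\ge0\right\}.
\]
Li, Bai, He, and Sun conjectured in 2016 that here no extra color is needed. Their conjecture was settled in 2026.

\begin{theorem}[Gao, Qin, and Shan~\cite{GQS}]\label{thm:main}
Every vdac-digraph $D$ satisfies $\chi'_{vd}(D)=k(D)$.
\end{theorem}

We know of two earlier proofs, both of which work with an associated bipartite graph. Gao, Qin, and Shan~\cite{GQS} minimize the sum of the squared multiplicities of the color-sets. They prove parity and balance properties for the minimizers, and finish with a second extremal argument in the Johnson graph. The theorem also follows from a more general lemma of He~\cite[Lemma~2.4]{He}, whose proof is in the style of Baranyai's~\cite{Bar}. For each color in turn, it rounds a fractional circulation with lower and upper bounds to an integral one, refines a partition of the vertices, and maintains binomial bounds on the sizes of the classes.

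In this note we prove Theorem~\ref{thm:main} by a single exchange argument, with no potential function, flow theorem, or computation. The counting condition is used only once, to give distinct sets of colors to the vertices before any edge is colored. These sets may change later, but they always stay distinct, so there are never any repetitions to remove.

Two ingredients come from earlier work. The alternating path is the one in K\H{o}nig's proof of his edge-coloring theorem~\cite{K}. Pairing vertices whose sets differ by an interchange of two colors is a device used in~\cite{GQS}, and it goes back to Balister, Kostochka, Li, and Schelp~\cite{BKLS}. Our contribution is to apply the pairing to sets assigned in advance, while the coloring is still partial. Once the paired vertices are identified, K\H{o}nig's argument applies as it stands.

\section{Proof of Theorem~\ref{thm:main}}

As in~\cite{GQS}, we represent $D$ by the bipartite graph $G_D$ with parts $X=\{x_v\colon v\in V(D)\}$ and $Y=\{y_v\colon v\in V(D)\}$ that has an edge $x_uy_v$ for each arc $uv$. The arc-$k$-colorings of $D$ are exactly the edge-$k$-colorings of $G_D$. The vertex $x_v$ has degree $d^+(v)$ and color-set $\varphi^+(v)$, and $y_v$ has degree $d^-(v)$ and color-set $\varphi^-(v)$. So it suffices to prove the following statement, which is the bipartite form of the theorem established in~\cite{GQS}.

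\begin{theorem}\label{thm:bip}
Let $G$ be a bipartite graph with parts $X$ and $Y$, and let $k\in\mathbb N$. Then $G$ has an edge-$k$-coloring in which vertices of the same part have distinct color-sets if and only if, for every $d\ge0$, each part has at most $\binom{k}{d}$ vertices of degree $d$.
\end{theorem}

\begin{proof}
The condition is necessary, since the color-set of a vertex of degree $d$ is a $d$-subset of $[k]$. For sufficiency, consider the pairs $(L,\varphi)$ such that
\begin{itemize}
\item[(i)] $L$ gives each vertex $v$ a \emph{label} $L(v)\subseteq[k]$ of size $d_G(v)$, and vertices of the same part have distinct labels;
\item[(ii)] $\varphi$ is an edge-$k$-coloring of a spanning subgraph of $G$, and $\varphi(v)\subseteq L(v)$ for every vertex $v$.
\end{itemize}
By hypothesis there is such a pair with no colored edges. Choose one with as many colored edges as possible. If every edge is colored, then $\varphi(v)=L(v)$ for all $v$, and we are done.

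Suppose that an edge $xy$ is uncolored, where $x\in X$ and $y\in Y$. Then there are colors
\[
\alpha\in L(x)\setminus\varphi(x)\qquad\text{and}\qquad\beta\in L(y)\setminus\varphi(y).
\]
We have $\alpha\ne\beta$, as otherwise $xy$ could be given this color. Let $\tau$ be the transposition of $\alpha$ and $\beta$. Call two distinct vertices $u,v$ of the same part \emph{twins} if $L(u)=\tau(L(v))$. By~(i), a vertex has at most one twin, and the labels of twins are not fixed by $\tau$. Hence one twin has $\alpha$ but not $\beta$ in its label, and the other has $\beta$ but not $\alpha$.

Form a bipartite multigraph $H$ from $G$ by keeping only the edges colored $\alpha$ or $\beta$ and identifying each pair of twins. Write $\bar v$ for the image of a vertex $v$. By~(ii), each of the two colors can appear only at the twin whose label contains it. Therefore $H$ is properly colored, $\bar x$ meets no edge colored $\alpha$, and $\bar y$ meets no edge colored $\beta$. The component of $H$ containing $\bar y$ is thus a path $P$, possibly trivial, that starts at $\bar y$ and is colored $\alpha,\beta,\alpha,\dots$ in this order. It enters each of its vertices on the side of $X$ by an edge colored $\alpha$, so $\bar x\notin V(P)$.

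Let $W=\{v\in V(G)\colon\bar v\in V(P)\}$. Apply $\tau$ to the colors of the edges of $P$ and to the labels of the vertices of $W$. As $P$ is a component of $H$, this applies $\tau$ to the label and to all the edge colors at each vertex of $W$, and changes nothing at any other vertex. So (ii) still holds. Condition~(i) also holds: two labels in one part could become equal only if they belonged to twins with exactly one in $W$, whereas $W$ never separates twins.

Since $x\notin W$ and $y\in W$, the color $\alpha$ now lies in the labels of both $x$ and $y$ and appears at neither. Coloring $xy$ with $\alpha$ contradicts the choice of $(L,\varphi)$.
\end{proof}

\begin{remark}
The same argument gives the balanced form of the theorem, which is the one-palette case of He's lemma. It allows parallel edges, and in~(i) and in the definition of twins the two parts may be replaced by the classes of any finer partition for which labels as in~(i) exist. Let $G$ be any bipartite multigraph with $\Delta(G)\le k$. In each part and for each $d\le k$, divide the $n$ vertices of degree $d$ into classes of size $\binom kd$ and at most one smaller class. In the resulting coloring, every $d$-subset of $[k]$ is the color-set of $\lfloor n/\binom kd\rfloor$ or $\lceil n/\binom kd\rceil$ of these vertices.
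\end{remark}

\end{document}
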